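\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ff{\mathbb{F}}
\def\Tr{\mathrm{Tr}}
\def\ba{\mathbf{a}}

\begin{document}

\title{On the hardness of the prescribed coefficients problem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every fixed finite field, we show that counting irreducible polynomials with given coefficients is $\#$P-complete, and that deciding whether one exists is NP-complete under randomized reductions. When $m$ of the $n$ coefficients are given, Ha's formula for the count has relative error about $q^{-n/m}$. We prove that reaching relative error $q^{-(n/m)^{1+\varepsilon}}$ is already $\#$P-hard. The proof expands the count as a sum over linear recurrent sequences and finds values of chromatic polynomials among the lower order terms.
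\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\ff_q$ of characteristic $p$. All implied constants may depend on $q$. A \emph{pattern} $\ba$ of degree $n$ consists of a set $I\subset\{0,\dots,n-1\}$ and elements $a_i\in\ff_q$ for $i\in I$. We write $m=|I|$. A \emph{completion} of $\ba$ is a monic polynomial of degree $n$ in $\ff_q[t]$ whose coefficient of $t^i$ is $a_i$ for all $i\in I$. Let $\pi(\ba)$ be the number of irreducible completions, and let
$$N(\ba)=\#\{\alpha\in\ff_{q^n} : \text{the characteristic polynomial of $\alpha$ is a completion of }\ba\}.$$
Counting elements of proper subfields gives
\begin{equation}\label{e:Npi}
0\le N(\ba)-n\pi(\ba)\le 2q^{n/2}.
\end{equation}
The prescribed coefficients problem asks when these numbers are positive and how large they are. Panario \cite[p.~115]{Pa} names existence and counting results for arbitrary patterns as the long-term goal of the subject.

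For $I=\{0,n-1\}$ one is counting elements with given trace and norm. If $a_0a_{n-1}\ne0$, then Moisio and Wan \cite{MW}, sharpening a theorem of Katz \cite{Ka}, showed that
$$\left|N(\ba)-\frac{q^{n-1}-1}{q-1}\right|\le (n-1)q^{\frac{n-2}{2}}.$$
More generally, when $I$ consists of leading and trailing positions, Weil's theorem gives an explicit main term with error $O(mq^{n/2})$; see \cite{Wa}. Exact formulas are known for a few leading coefficients; see \cite{GKW,Go,Gr} and the references there. For arbitrary positions, building on Pollack \cite{Po} and Bourgain \cite{Bo}, Ha \cite{Ha} obtained the following estimate.

\begin{theorem}[Ha]
Let $1\le m\le n/4$. Put $\mathfrak S=1$ if $0\notin I$. If $0\in I$, put $\mathfrak S=q/(q-1)$ for $a_0\neq0$ and $\mathfrak S=0$ for $a_0=0$. Then
$$\pi(\ba)=\frac{q^{n-m}}{n}\left(\mathfrak S+O\bigl(q^{-n/m}\log (n/m)\bigr)\right)+O(q^{3n/4}).$$
\end{theorem}

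As $m$ grows, this is much weaker than a power saving. One might hope to recover a bound like those of Weil and Katz by using a more refined main term. We show that, unless P${}={}$NP, no efficiently computable main term can do so, and that the exponent $n/m$ is essentially the limit.

A pattern is given to an algorithm as a word of length $n$ over $\ff_q\cup\{*\}$. A problem is \emph{$\#$P-hard} if an oracle for it allows every function in the counting class $\#$P to be computed in deterministic polynomial time.

\begin{theorem}\label{t:count}
Fix $0<\theta<1$ and $\varepsilon>0$. It is $\#$P-hard to compute, for patterns $\ba$ with $\frac12n^\theta\le m\le n^\theta$, an integer $M(\ba)$ such that
$$|\pi(\ba)-M(\ba)|\le q^{\,n-m-(n/m)^{1+\varepsilon}}.$$
The same holds with $N(\ba)$ in place of $\pi(\ba)$.
\end{theorem}

In Corollaries \ref{c:exact} and \ref{c:saving} we deduce that exact counting is $\#$P-complete, and that a power saving is $\#$P-hard to achieve, even when only $n^\theta$ coefficients are given.

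On the existence side, the case $m=1$ is the Hansen--Mullen conjecture, settled by Wan \cite{Wa} and Ham and Mullen \cite{HM}. Ha \cite{Ha} showed that for $n\ge52$ and $m\le n/10$ the only obstruction is $a_0=0$. For general patterns the existence problem lies in NP, and we show that it is NP-hard under randomized reductions.

\begin{theorem}\label{t:exist}
Fix $\varepsilon>0$. There is a randomized polynomial time algorithm which transforms a graph $\Gamma$ into a pattern $\ba$ with $n-m\ge n^{1-\varepsilon}$ and the following properties. If $\Gamma$ is not $3$-colorable, then $\pi(\ba)=0$. If $\Gamma$ is $3$-colorable, then $\pi(\ba)>0$ with probability at least $1/(2n)$.
\end{theorem}

Thus, under standard conjectures of complexity theory, neither half of the prescribed coefficients problem has an efficient general solution over any finite field. Our results do not determine the complexity of exact counting when only leading and trailing coefficients are given.

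The closest earlier hardness results that we know are those of Plaisted \cite{Pl}, of von zur Gathen, Karpinski and Shparlinski \cite{GKS}, and of Cheng, Hill and Wan \cite{CHW}. They concern succinctly encoded polynomials, whose degree can be exponential in the input length. Here the degree is the input length, and each completion can be factored in polynomial time.

The proof of Theorem \ref{t:count} begins as in \cite{Ha,Po}: an estimate of Hayes expresses $\pi(\ba)$ as a sum over linear recurrent sequences. We then construct two patterns for which all the terms of small degree agree, and for which the first terms that differ add up to a known multiple of the number of colorings of a graph. To identify these terms we use the classical relation between the degree of a sequence and the support of its Fourier transform \cite{Bl}. Theorem \ref{t:exist} is proved with covering congruences, a device that goes back to Erd\H os \cite{Er}.

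\section{Proof of Theorem \ref{t:count}}

We view a sequence $\xi=(\xi_i)_{i\ge0}$ in $\ff_q$ as the linear form $\xi(\sum f_it^i)=\sum\xi_if_i$ on $\ff_q[t]$. It is \emph{recurrent} if $\sum\xi_it^{-i-1}$ is a rational function. The monic denominator $G_\xi$ of this function is the minimal polynomial of $\xi$. We put
$$d(\xi)=\deg G_\xi,\qquad w(\xi)=\frac{\mu(G_\xi)}{\varphi(G_\xi)},$$
where $\mu$ and $\varphi$ are the M\"obius and Euler functions of $\ff_q[t]$. Two recurrent sequences of degree at most $d$ are equal if their first $2d$ terms agree.

Let $\psi$ be the canonical additive character of $\ff_q$, and let $\pi_n\sim q^n/n$ be the number of monic irreducible polynomials of degree $n$. For a pattern $\ba$, put $a=t^n+\sum_{i\in I}a_it^i$. Let $\Xi$ be the set of recurrent sequences with $d(\xi)\le n/2$ such that $\xi_i=0$ for all $i<n$ outside $I$. Define
$$S(\ba)=\sum_{\xi\in\Xi}w(\xi)\psi(-\xi(a)).$$

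\begin{lemma}\label{l:hayes}
We have $\pi(\ba)=\pi_nq^{-m}S(\ba)+O(q^{3n/4})$.
\end{lemma}

\begin{proof}
For a sequence $\eta$, let $E(\eta)=\sum_P\psi(\eta(P))$, where $P$ runs over the monic irreducible polynomials of degree $n$. We use the following estimate of Hayes \cite[Theorem 5.3]{Hay}; see also \cite[Lemma 5]{Po} and \cite[Lemmas 2.1 and 2.8]{Ha}. If the first $n$ terms of $\eta$ agree with those of a recurrent sequence $\xi$ with $d(\xi)\le n/2$, which is then unique, we have
$$E(\eta)=\pi_nw(\xi)\psi(\eta_n-\xi_n)+O(q^{3n/4}).$$
If there is no such $\xi$, then $E(\eta)=O(q^{3n/4})$. By orthogonality,
$$\pi(\ba)=q^{-m}\sum_\eta\psi\Bigl(-\sum_{i\in I}\eta_ia_i\Bigr)E(\eta),$$
where $\eta$ runs over the $q^m$ sequences supported on $I$. Inserting the estimate, with $\eta_n=0$, proves the lemma.
\end{proof}

We now describe the counting problem to be encoded in $S(\ba)$. Put $F=\ff_{q^2}$ and $\kappa=q^2-1$. For a matrix $H$ over $F$ with $v$ columns, let
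$$\nu(H)=\#\{\beta\in(F^*)^v : H\beta=0\}.$$
Computing $\nu(H)$ is $\#$P-hard. Indeed, orient the edges of a connected graph, and let the rows of $H$ be the signed incidence vectors of the fundamental cycles of a spanning tree. Then $H\beta=0$ if and only if $\beta$ is the vector of differences, along the edges, of an $F$-valued function on the vertices. So the graph has $q^2\nu(H)$ proper colorings with $q^2$ colors. Counting proper colorings is $\#$P-hard for any fixed number of colors greater than two \cite{JVW,Li}.

Adding a zero row to $H$ does not change $\nu(H)$, and adding a zero column multiplies it by $\kappa$. In particular we may assume that $H$ has many columns.

Fix a prime $\ell\nmid q\kappa$; it is odd. Let $o\ge2$ be the order of $q^2$ modulo $\ell$. Take the least positive $s\equiv1\pmod o$ for which $v=(q^{2s}-1)/\kappa$ is at least the number of columns of $H$. Let $\delta$ be the least power of $\ell$ exceeding the number of rows. After padding with zeros, we have
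$$H=(H_{ki})_{0\le k<\delta,\ 1\le i\le v},\qquad H_{\delta-1,i}=0\ \text{ for all } i.$$
Put
$$r=2so,\qquad Q=q^r,\qquad L=\kappa v\delta.$$
Then $p\nmid L$, $\ell\mid Q-1$, $\ell\nmid\kappa v$, $\kappa v\mid Q-1$ and $Q\le(L+1)^o$. Let $R$ be the least power of $\ell$ with $R\ge L^C$, where $C$ is a large integer depending only on $q,\theta,\varepsilon$. Put $T=RL$ and
\begin{align*}
J&=\{\kappa k: 0\le k<v\delta\}\cup\{\kappa k+1: 0\le k<\delta\},\\
I_\infty&=\{1+Rj : j\ge0,\ (j\bmod L)\in J\}.
\end{align*}
The degree and the positions of our patterns are
$$n=uT,\qquad I=I_\infty\cap[0,n),\qquad\text{where } u=\bigl\lfloor (T^\theta/|J|)^{1/(1-\theta)}\bigr\rfloor .$$
Then $m=u|J|$, so that $\frac12n^\theta\le m\le n^\theta$ and $n/m\ge R$. (These inequalities hold for any $u$ between half the quantity in brackets and the quantity itself, so a rough computation of it suffices.) Also $n=L^{O(1)}$. For $C$ and $L$ large we have
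\begin{equation}\label{e:sizes}
R\ge L^2,\quad R^\varepsilon\ge2rL,\quad u\ge 2Q^2,\quad u\ge r(L+1),\quad m+rT\le n/8.
\end{equation}

Next we choose the values. For $y\in\bar\ff_q^{\,*}$ put
$$X_y=\{x : x^L=y\},\qquad Z_y=\{z : z^{v\delta}=y\}.$$
The map $x\mapsto x^\kappa$ sends $X_y$ onto $Z_y$. Its fibers are the cosets $xF^*$.

Let $\gamma$ generate $\ff_Q^*$, and put $y_0=\gamma^{\kappa v}$. The order of $y_0$ exceeds $\sqrt Q$, so $y_0$ has degree $r$ over $\ff_q$. Every $x\in X_{y_0}$ satisfies $x^\delta=\zeta\gamma$ for some $\zeta\in\ff_Q$ with $\zeta^{\kappa v}=1$. Neither $\zeta\gamma$ nor $(\zeta\gamma)^\kappa$ is an $\ell$-th power in $\ff_Q$. Hence, by \cite[Chapter VI, Theorem 9.1]{La},
\begin{equation}\label{e:irr}
X^e-\zeta\gamma\ \text{ and }\ X^e-(\zeta\gamma)^\kappa\ \text{ are irreducible over $\ff_Q$ if $e$ is a power of $\ell$.}
\end{equation}
Thus $X_{y_0}$ lies in $K=\ff_{Q^\delta}$, and $Z_{y_0}$ consists of $v$ conjugacy classes over $\ff_Q$, each of size $\delta$. Choose $x_1,\dots,x_v\in X_{y_0}$ such that the elements $z_i=x_i^\kappa$ represent these classes.

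For each $i$, the elements $x_i^{-1}z_i^{-k}$ with $0\le k<\delta$ form a basis of $K$ over $\ff_Q$. By the nondegeneracy of the trace form and the Chinese remainder theorem, there is $\rho(Z)=\sum_{k<v\delta}\rho_kZ^k\in\ff_Q[Z]$ with
\begin{equation}\label{e:rho}
\Tr_{K/\ff_Q}\bigl(\rho(z_i)x_i^{-1}z_i^{-k}\bigr)=H_{ki}\qquad(0\le k<\delta,\ 1\le i\le v).
\end{equation}
Write $\rho_k=g_k(y_0)$ with $g_k\in\ff_q[Y]$ of degree less than $r$.

There are at most $2Q^2$ elements of degree at most $2r$ over $\ff_q$. Hence there is $B\in\ff_q[Y]$ of degree less than $2Q^2$ such that $B(y_0)=1$, while $B(y)=0$ for every $y$ of degree at most $2r$ that is not conjugate to $y_0$. Put
$$g(X)=\sum_{k<v\delta}g_k(X^L)X^{\kappa k},\qquad b(X)=B(X^L)X^{\kappa(\delta-1)+1}.$$
Both $tg(t^R)$ and $tb(t^R)$ are supported on $I$. We define two patterns $\ba,\ba'$ on $I$ by
$$a=t^n+tg(t^R),\qquad a'=a+tb(t^R).$$
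They can be constructed in deterministic polynomial time. The field $\ff_Q$ has polynomial size, we have $K=\ff_Q[X]/(X^\delta-\gamma)$, the $x_i$ can be taken in $\ff_Q^*X$, and the rest is linear algebra.

The sequences of small degree that contribute to $S(\ba)$ and $S(\ba')$ can be listed.

\begin{lemma}\label{l:class}
Let $\xi\in\Xi$ with $w(\xi)\ne0$ and $d(\xi)\le rT$. Then $\xi$ is supported on $I_\infty$, and there is a finitely supported function $c:\bar\ff_q^{\,*}\to\bar\ff_q$ with $c(x^q)=c(x)^q$ such that
\begin{equation}\label{e:c}
\xi_{1+Rj}=\sum_xc(x)x^j\quad(j\ge0),\qquad G_\xi=\prod_{c(x)\ne0}(t^R-x).
\end{equation}
For every $y$ there are a function $U_y$ on $Z_y$ and a polynomial $A_y=\sum_{k<\delta}A_{y,k}Z^k$ such that
\begin{equation}\label{e:UA}
c(x)=U_y(x^\kappa)+x^{-1}A_y(x^{-\kappa})\qquad(x\in X_y).
\end{equation}
Conversely, every such function $c$ arises in this way from a unique recurrent sequence supported on $I_\infty$, of degree $R\cdot\#\operatorname{supp}c$.
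\end{lemma}

\begin{proof}
Put $\sigma_k=(\xi_{kT+i})_{0\le i<rT}$. Since $d(\xi)\le rT$, the recurrence gives a linear map $\Phi$ with $\sigma_{k+1}=\Phi\sigma_k$ for all $k$. Let $W$ be the space of vectors supported on $I_\infty\cap[0,rT)$, so that $\dim W\le rL$. As $I_\infty$ has period $T$ and $u\ge r(L+1)$, the vectors $\sigma_0,\dots,\sigma_{rL}$ lie in $W$. One of them is therefore a linear combination of its predecessors, and the span of these predecessors is stable under $\Phi$. So every $\sigma_k$ lies in $W$, and $\xi$ is supported on $I_\infty$.

Since $G_\xi$ is squarefree, we have $\xi_i=\sum_\tau e_\tau\tau^i$, where $e_\tau\ne0$ exactly at the roots of $G_\xi$ and $0^0=1$. The sequence $(\xi_{1+i})_{i\ge0}$ vanishes unless $R\mid i$. It is thus unchanged on multiplication by $\omega^i$ whenever $\omega^R=1$. By the linear independence of geometric sequences, $\tau e_\tau$ depends only on $\tau^R$. For $\tau\ne0$ put $c(\tau^R)=R\tau e_\tau$. Then
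$$\sum_{\tau\ne0}e_\tau=\frac1R\sum_xc(x)\sum_{\tau^R=x}\tau^{-1}=0.$$
Since $\xi_0=0$, this forces $e_0=0$, and \eqref{e:c} follows. The uniqueness of $c$ gives $c(x^q)=c(x)^q$.

For $0\le j<L$ put $\hat c_y(j)=\sum_{x\in X_y}c(x)x^j$. Then
$$\xi_{1+R(j+kL)}=\sum_y\hat c_y(j)y^k\qquad(k\ge0).$$
So the support condition says that $\hat c_y(j)=0$ for all $y$ and all $j\notin J$. Fourier inversion gives $c(x)=L^{-1}\sum_{j\in J}\hat c_y(j)x^{-j}$ on $X_y$. This is \eqref{e:UA}, with
\begin{equation}\label{e:A}
A_{y,k}=L^{-1}\hat c_y(\kappa k+1).
\end{equation}
For the converse, put $\xi_i=R^{-1}\sum_{\tau\ne0} c(\tau^R)\tau^{i-1}$ and reverse these steps, noting that the functions $z^{-k}$ with $0\le k<v\delta$ span all functions on $Z_y$.
\end{proof}

For a sequence given by such a function $c$ we have $\xi_n=0$, because $R\mid n$. Hence \eqref{e:c} and \eqref{e:A} give
\begin{equation}\label{e:pair}
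\xi(a)=\sum_xc(x)g(x),\qquad \xi(a')-\xi(a)=L\sum_yB(y)A_{y,\delta-1}.
\end{equation}
Put
$$d_0=Rr(\kappa-1)v\delta,\qquad w_0=(1-q^{rR\delta})^{-(\kappa-1)v}.$$
Note that $d_0+R\le rT$ and $|w_0|\ge q^{-d_0}$. The main step is the following evaluation.

\begin{theorem}\label{t:diff}
We have
$$S(\ba)-S(\ba')=w_0Q^\delta\nu(H)+O\bigl(n^2q^{-d_0-R+2rL}\bigr).$$
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the set of sequences given by functions $c$ as in Lemma \ref{l:class} with the following three properties:
\begin{itemize}
\item[(i)] $c$ is supported on the sets $X_y$ with $y$ conjugate to $y_0$ over $\ff_q$;
\item[(ii)] $A_{y_0}\ne0$;
\item[(iii)] $c$ has exactly one zero in each fiber of $X_{y_0}\to Z_{y_0}$.
\end{itemize}
These sequences have degree $d_0\le n/2$, so $\mathcal M\subset\Xi$.

We first show that if $\xi\in\Xi$ satisfies $w(\xi)\ne0$, $\xi(a)\ne\xi(a')$ and $d(\xi)<d_0+R$, then $\xi\in\mathcal M$. Lemma \ref{l:class} applies to such a sequence, and
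\begin{equation}\label{e:supp}
\#\operatorname{supp}c\le r(\kappa-1)v\delta.
\end{equation}
By \eqref{e:pair}, there is $y$ with $B(y)\ne0$ and $A_y\ne0$. If $z\in Z_y$ and $A_y(1/z)\ne0$, then \eqref{e:UA} shows that $c$ is injective on the fiber over $z$. It then takes at least $\kappa-1$ nonzero values there. Since $\deg A_y<\delta$, there are at least $(v-1)\delta$ such $z$.

If $y$ were not conjugate to $y_0$, it would have more than $2r$ conjugates, by the choice of $B$. The support of $c$ is stable under Frobenius, so it would have more than $2r(\kappa-1)(v-1)\delta$ elements. This contradicts \eqref{e:supp}, as $v\ge2$. We may therefore take $y=y_0$.

By \eqref{e:A}, the coefficients of $A_{y_0}$ lie in $\ff_Q$. Every $z\in Z_{y_0}$ has degree $\delta$ over $\ff_Q$, so $A_{y_0}(1/z)\ne0$ for all these $z$. Thus $c$ takes at least $(\kappa-1)v\delta$ nonzero values on each of the $r$ conjugates of $X_{y_0}$. Comparison with \eqref{e:supp} gives (i) and (iii), so $\xi\in\mathcal M$.

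Next we compute the contribution of $\mathcal M$. If $\tau^R\in X_{y_0}$, then $\ff_q(\tau)$ contains $y_0$, and $\tau$ has degree $rR\delta$ over $\ff_q$ by \eqref{e:irr}. So for $\xi\in\mathcal M$ the polynomial $G_\xi$ is a product of $(\kappa-1)v$ distinct irreducibles of that degree. Hence $w(\xi)=w_0$.

Write $A=\sum A_kZ^k$ and $U$ for $A_{y_0}$ and $U_{y_0}$. Let $x_i/\beta_i$, with $\beta_i\in F^*$, be the zero of $c$ in the fiber over $z_i$. This means that
$$U(z_i)=-\beta_ix_i^{-1}A(1/z_i).$$
The remaining values of $c$ are determined by $c(x^q)=c(x)^q$. Every choice of $A\ne0$ and $\beta$ is consistent with this rule, because $U(z_i)\in K=\ff_Q(z_i)$. So $\mathcal M$ is in bijection with the set of pairs
$$(A,\beta)\in(\ff_Q^\delta\setminus\{0\})\times(F^*)^v.$$
On $X_{y_0}$ we have $g(x)=\rho(x^\kappa)$. The sum of $x^{-1}$ over any fiber is zero, and $\kappa=-1$ in $\ff_q$. Writing $\Tr$ for $\Tr_{\ff_Q/\ff_q}$, we find from \eqref{e:pair} and \eqref{e:rho} that
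\begin{align*}
\xi(a)&=\Tr\Bigl(\kappa\sum_{z\in Z_{y_0}}U(z)\rho(z)\Bigr)\\
&=\Tr\Bigl(\sum_{i=1}^v\beta_i\Tr_{K/\ff_Q}\bigl(\rho(z_i)x_i^{-1}A(1/z_i)\bigr)\Bigr)
=\Tr(A\cdot H\beta).
\end{align*}
Similarly $\xi(a')=\Tr(A\cdot(H\beta+\mathbf e))$, where $\mathbf e=(0,\dots,0,L)\neq0$. The value $A=0$ may be included in the sum, as it contributes nothing to the difference. By orthogonality,
$$\sum_{\xi\in\mathcal M}\bigl(\psi(-\xi(a))-\psi(-\xi(a'))\bigr)
=Q^\delta\bigl(\nu(H)-\#\{\beta\in(F^*)^v: H\beta=-\mathbf e\}\bigr).$$
The last set is empty, since the last row of $H$ is zero. This gives the main term.

It remains to bound the terms with $d(\xi)=d\ge d_0+R$. Such a sequence is determined by its first $2d\le n$ terms, of which at most $2d/R+1$ have index in $I$. So there are at most $q^{2d/R+1}$ of them. Also
$$|w(\xi)|\le q^{-d}\prod_{k\le d}(1-q^{-k})^{-q^k/k}\ll d^2q^{-d}.$$
Since $d_0+R\le rLR$, their total contribution is
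$$\ll n^2\sum_{d\ge d_0+R}q^{-d(1-2/R)}\ll n^2q^{-d_0-R+2rL},$$
as required.
\end{proof}

We can now finish the proof of Theorem \ref{t:count}. The rational number
$$\Delta=\pi_nq^{-m}w_0Q^\delta$$
can be computed in polynomial time, and $|\Delta|\gg q^{n-m-d_0}/n$. Let $M(\ba)$ and $M(\ba')$ be approximations to $\pi(\ba)$ and $\pi(\ba')$ as in the theorem. Since $n/m\ge R$, Lemma \ref{l:hayes} and Theorem \ref{t:diff} give
$$\frac{M(\ba)-M(\ba')}{\Delta}=\nu(H)+O\Bigl(n^2q^{2rL-R}+nq^{m+d_0-n/4}+nq^{d_0-R^{1+\varepsilon}}\Bigr).$$
By \eqref{e:sizes}, we have $R\ge L^2$, $m+d_0\le n/8$ and $d_0\le\frac12R^{1+\varepsilon}$. As $r=O(\log L)$ and $L\le n=L^{O(1)}$, the error is less than $1/2$ for large $L$. So $\nu(H)$ is the integer nearest to the left side.

If we are given approximations to $N(\ba)$ and $N(\ba')$ instead, we divide them by $n$. By \eqref{e:Npi}, the extra error is absorbed by the error in Lemma \ref{l:hayes}. This proves Theorem \ref{t:count}. \qed

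\medskip
{\bf Remark}. The reduction is deterministic and uses two values of the counting function. The positions $I$ depend only on the size of $H$, so the whole instance is carried by the prescribed values.

\begin{cor}\label{c:exact}
For every $\theta>0$, the functions $\pi(\ba)$ and $N(\ba)$ are $\#$P-complete on patterns with $m\le n^\theta$.
\end{cor}

\begin{proof}
Hardness is contained in Theorem \ref{t:count}. The number $N(\ba)$ is the sum of $\deg P$ over the completions that are powers of a monic irreducible $P$. Polynomials over a fixed finite field can be factored in deterministic polynomial time, so both functions lie in $\#$P.
\end{proof}

\begin{cor}\label{c:saving}
Let $0<\theta,\eta<1$. Suppose that an integer-valued function $M(\ba)$, computable in polynomial time, satisfies either
$$N(\ba)=M(\ba)+O(q^{(1-\eta)n})\quad\text{for all patterns with } m\le n^\theta,$$
or
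$$N(\ba)=M(\ba)+O(q^{n-m-n^\eta})\quad\text{for all patterns with } m\le n/4.$$
Then every function in $\#$P can be computed in polynomial time. In particular, $\mathrm P=\mathrm{NP}$.
\end{cor}

\begin{proof}
In the first case, choose $\varepsilon$ with $(1-\theta)(1+\varepsilon)<1$. Then $m+(n/m)^{1+\varepsilon}=o(n)$ for the patterns in Theorem \ref{t:count}. In the second case, apply that theorem with $1-\eta/3$ in place of $\theta$ and with $\varepsilon=1$, so that $(n/m)^{2}=o(n^\eta)$. In both cases $M$ has the required accuracy for large $n$.
\end{proof}

\section{Proof of Theorem \ref{t:exist}}

The parameters in this section are chosen afresh, except that $F=\ff_{q^2}$ as before. Let $\Gamma$ have vertex set $V$ and edge set $E$. By adding isolated vertices we may assume that $V$ is large. Take the least $s$ with $q^s\ge|V|+|E|$, and put
$$L_1=q^s+1,\quad L_2=q^{2s}+q^s+1,\quad L=L_1L_2,\quad r=12s,\quad Q=q^r.$$
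Then $L_1$ and $L_2$ are coprime, and $L$ divides $q^{6s}-1=\sqrt Q-1$. Let $\gamma$ generate $\ff_Q^*$. The element $y_0=\gamma^L$ has order greater than $\sqrt Q$, so its minimal polynomial $D$ over $\ff_q$ has degree $r$. For every $k\ge1$, the natural map
\begin{equation}\label{e:iso}
\ff_q[t]/(D(t^k))\longrightarrow\ff_Q[t]/(t^k-y_0)
\end{equation}
is an isomorphism, because its image contains $t$ and $y_0$ and both sides have dimension $rk$ over $\ff_q$.

Let $X$, $X_1$ and $X_2$ be the sets of $L$-th, $L_1$-th and $L_2$-th roots of $y_0$. They lie in $\ff_Q^*$, and $x\mapsto(x^{L_2},x^{L_1})$ identifies $X$ with $X_1\times X_2$. We regard $V$ as a subset of $X_1$ and $E\sqcup\{*\}$ as a subset of $X_2$.

Choose a set $\mathcal C\subset F$ of three colors, and orient the edges. Define sets $\Omega_x\subset F$ for $x\in X$ by
$$\Omega_{(i,*)}=\mathcal C\quad(i\in V),\qquad \Omega_{(i,e)}=\{0\},\quad \Omega_{(i',e)}=F^*\quad(e=(i,i')\in E),$$
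and $\Omega_x=F$ for all other $x$. Then $\Gamma$ is $3$-colorable if and only if there are functions $h_1:X_1\to\ff_Q$ and $h_2:X_2\to\ff_Q$ with
\begin{equation}\label{e:csp}
h_1(x^{L_2})+h_2(x^{L_1})\in\Omega_x\qquad\text{for all }x\in X.
\end{equation}
Indeed, given such functions, $i\mapsto h_1(i)+h_2(*)$ is a proper coloring. Conversely, let $h_1$ be a proper coloring on $V$, put $h_2(e)=-h_1(i)$ for $e=(i,i')$, and let all other values be zero.

Put $R=Q^2+Q+1$, $G=D(t^{RL})$ and $d=\deg G=rRL$. Let $n=d^k$, where $k\ge\max(2,1/\varepsilon)$ is a fixed integer. The free positions will be
$$S=\{0\le i<n : RL_1\mid i\ \text{ or }\ RL_2\mid i\}.$$
Note that $|S|\ge n/d\ge n^{1-\varepsilon}$.

\begin{lemma}\label{l:cover}
One can compute in polynomial time a residue class $c$ modulo $G$ with the following property. The graph $\Gamma$ is $3$-colorable if and only if $c+h$ is prime to $G$ for some $h\in\ff_q[t]$ supported on $S$.
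\end{lemma}

\begin{proof}
By \eqref{e:iso},
$$\ff_q[t]/(G)\cong\prod_{x\in X}\ff_Q[t]/(t^R-x).$$
The roots of $t^R-x$ are the elements of $\ff_{Q^3}$ of norm $x$. So this polynomial is squarefree and has at least $R/3\ge Q$ irreducible factors over $\ff_Q$. Assign to each factor $P$ an element $\lambda_P$ of the nonempty set $\ff_Q\setminus\Omega_x$, using every element of this set at least once. Choose $c$ with $c\equiv-\lambda_P\pmod P$ for all $x$ and $P$. Since $Q$ has polynomial size, this takes polynomial time. For $\lambda\in\ff_Q$, the class $c+\lambda$ is now a unit modulo $t^R-x$ exactly when $\lambda\in\Omega_x$.

A polynomial supported on $S$ has the form $h=h_1(t^{RL_2})+h_2(t^{RL_1})$ with $h_1,h_2\in\ff_q[t]$. Modulo $t^R-x$ it is the constant $h_1(x^{L_2})+h_2(x^{L_1})$. Therefore $c+h$ is prime to $G$ if and only if \eqref{e:csp} holds. Finally, by \eqref{e:iso}, every function $X_j\to\ff_Q$ is induced by a polynomial $h_j\in\ff_q[t]$ of degree less than $rL_j$. The resulting $h$ has degree less than $d$, so it is supported on $S$.
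\end{proof}

The algorithm chooses $f$ uniformly at random among the $q^{n-d}$ monic polynomials of degree $n$ in the class $c$ modulo $G$. It outputs the pattern $\ba$ formed by the coefficients of $f$ in the positions $i<n$ outside $S$. The completions of $\ba$ are the polynomials $f+h$ with $h$ supported on $S$.

If $\Gamma$ is not $3$-colorable, then every completion has a factor in common with $G$. As $d<n$, we get $\pi(\ba)=0$.

If $\Gamma$ is $3$-colorable, fix $h$ as in Lemma \ref{l:cover}, independently of $f$. Then $f+h$ is uniformly distributed over the monic polynomials of degree $n$ in a reduced residue class modulo $G$. By Weil's theorem \cite[Theorem 5.1]{Wa}, the number of irreducible ones is
$$\frac{q^n}{n\varphi(G)}+O\Bigl(\frac{dq^{n/2}}{n}\Bigr).$$
Since $\varphi(G)\le q^d$ and $n\ge d^2$, this is at least $q^{n-d}/(2n)$ for large $d$. So $f+h$ is irreducible with probability at least $1/(2n)$. This proves Theorem \ref{t:exist}. \qed

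\begin{cor}
If the condition $\pi(\ba)>0$ can be decided in randomized polynomial time, then $\mathrm{NP}\subset\mathrm{BPP}$. If the condition $\pi(\ba)=0$ always has a certificate that can be checked in polynomial time, then the polynomial hierarchy collapses.
\end{cor}

\begin{proof}
Run the algorithm of Theorem \ref{t:exist} independently $4n$ times. If $\Gamma$ is $3$-colorable, then with probability greater than $5/6$ one of the patterns has an irreducible completion. Otherwise none has. This gives the first statement. Under the second hypothesis, certificates for all $4n$ patterns give an Arthur--Merlin protocol for non-$3$-colorability. The polynomial hierarchy then collapses by \cite{BHZ}.
\end{proof}

\end{document}
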